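# Well-posed and ill-posed variational formulations of Friedrichs systems whose boundary matrix changes rank

Claude

*Autonomous unpublished manuscript*

**Abstract**

The standard theory of Friedrichs systems in smooth domains assumes that the boundary matrix has constant rank. This fails where inflow meets outflow, where the normal velocity becomes sonic, and where the boundary touches a characteristic of a mixed-type equation. We extend to arbitrary symmetric positive systems the variational formulation with weakly imposed boundary conditions that Berggren and Hägg analyzed in three examples. We prove that it is well posed, in any dimension, when the rank changes through an eigenvalue of constant multiplicity that vanishes to constant order on a hypersurface of the boundary transversal to the associated rays. In the plane, it suffices that the normal is nowhere a multiple root of the characteristic polynomial, a condition satisfied by an open and dense set of systems. We also show that some hypothesis is necessary. Every smooth bounded domain in two or more dimensions carries a system with $C^\infty$ coefficients for which every strictly dissipative boundary condition, including the upwind condition, admits a nonzero solution with zero data and square integrable traces.

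## 1 Introduction

Friedrichs [4] introduced symmetric positive systems

$$Tu=\sum_{j=1}^d A_j\partial_j u+Bu=f\qquad\text{in }\Omega \tag{1.1}$$

in order to treat equations that change type. The boundary conditions that can be imposed are governed by the *boundary matrix* $A_n=\sum n_jA_j$, where $n$ is the outward normal. Existence of weak solutions follows from duality. Uniqueness is harder, because the energy identity has to be justified for solutions that are merely square integrable. Lax & Phillips [8] did this for invertible $A_n$, and Rauch [14] for $A_n$ of constant rank on the boundary.

Berggren & Hägg [2] proposed to formulate such problems as follows:

$$\text{find }u\in V\text{ such that }a(\hat v,u)=l(\hat v)\qquad\forall \hat v\in L. \tag{1.2}$$

Here $V$ consists of functions in the graph space with square integrable traces, and $L$ is a product of $L^2$ spaces. Boundary data enter through integrals, as they do in discontinuous Galerkin methods [3, 6]. They prove well-posedness for advection, an elliptic system, and acoustics. In the last two cases $A_n$ has constant rank, and in the first the inflow and outflow boundaries are required to be a positive distance apart. This leaves open whether (1.2) is well posed for Friedrichs systems in general, even when the coefficients and the boundary are smooth.

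The obstacle is a change of rank of $A_n$, and it is often unavoidable: on a connected boundary, the rank changes whenever the number of boundary conditions does. Scalar equations can then be treated by characteristics [1]. For systems, changes of rank across a hypersurface of the boundary have been studied by Rauch [15], Secchi [16], and Nishitani & Takayama [11, 12] under structural hypotheses, typically that $A_n$ is definite on one side of the hypersurface. Such a hypothesis excludes, for instance, subsonic inflow meeting subsonic outflow. On the negative side, weak and strong solutions can differ [10], and uniqueness can fail at corners [9, 13]. For systems with elliptic generators, Halpern & Rauch [5] prove uniqueness at corners within the class of solutions with square integrable traces.

This paper contains two main results.

The first is a well-posedness theorem for systems of any size and type whose boundary matrix changes rank (theorem 3.7). No definiteness of $A_n$ is assumed. The hypothesis holds when the eigenvalue that passes through zero has constant multiplicity and a nonzero derivative along the associated ray (lemma 3.2). In the plane, the eigenvalue may vanish on an arbitrary closed set, and we obtain well-posedness for an open and dense set of systems (§ 4). In § 5 we treat initial–boundary-value problems, including the linearized Euler equations with inflow–outflow and sonic transitions. The proof rests on a matrix-valued regularizing operator that intertwines exactly with the boundary matrix.

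The second result is that problem (1.2) is *not* well posed in general (theorem 6.2). We construct a $6\times6$ system with $C^\infty$ coefficients for which a finite energy flux is carried to infinitely small scales at a boundary point, although the traces are square integrable. We know of no earlier example of this kind with a smooth boundary.

*Remark* 1.1. Uniqueness is proved here among solutions with square integrable traces. The works [11, 12, 15, 16] also concern regularity and weak solutions without such traces, so their results are not contained in ours. For $d\ge3$, we do not treat general points where the rays are tangent to the set on which the rank changes.

## 2 Well-posedness and density of smooth functions

Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded Lipschitz domain. The $A_j$ are real symmetric $N\times N$ matrices, of class $C^\infty$ near $\bar\Omega$, and $B$ is bounded and measurable. We write $A(x,\xi)=\sum\xi_jA_j(x)$. If $\widetilde T$ is the formal adjoint of $T$, then $T+\widetilde T=2P$ is multiplication by a symmetric matrix, and we assume that

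$$P\ge c_0I,\qquad c_0>0. \tag{2.1}$$

On the graph space $W=\{u\in L^2(\Omega)^N\mid Tu\in L^2(\Omega)^N\}$, define the symmetric form

$$D(u,v)=(Tu,v)-(u,\widetilde Tv)=(Tu,v)+(u,Tv)-2(Pu,v).$$

Let $H_\pm$ consist of the functions in $L^2(\partial\Omega)^N$ with values in the positive and negative spectral subspaces of $A_n$, respectively. On $H=H_+\oplus H_-$, put $[g,h]=(g^+,h^+)-(g^-,h^-)$. For $\phi\in C^\infty(\bar\Omega)^N$, let $\operatorname{tr}\phi=|A_n|^{1/2}\phi|_{\partial\Omega}$. These traces are dense in $H$. The solution space is

$$V=\{u\in W\mid \exists C:\ |D(u,\phi)|\le C\|\operatorname{tr}\phi\|\quad\forall\phi\in C^\infty(\bar\Omega)^N\}.$$

Each $u\in V$ has a unique trace $\operatorname{tr}u=\operatorname{tr}^+u+\operatorname{tr}^-u\in H$ such that

$$D(u,\phi)=[\operatorname{tr}u,\operatorname{tr}\phi] \tag{2.2}$$

for all smooth $\phi$. With $\|u\|_V^2=\|u\|^2+\|Tu\|^2+\|\operatorname{tr}u\|^2$, the space $V$ is a Hilbert space.

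Let $V_s$ be the closure of $C^\infty(\bar\Omega)^N$ in $V$. It contains $H^1(\Omega)^N$, and Green's formula (2.2) extends to $u\in V$, $\phi\in V_s$. Neither $D$, $V$, nor $V_s$ depends on $B$. Multiplication by a smooth scalar function preserves $V$ and $V_s$ and commutes with the trace.

Let $\alpha:H_+\to H_-$ be a linear operator with $\|\alpha\|\le\alpha_M<1$. It may be discontinuous in $x$ or nonlocal, and $\alpha=0$ gives the upwind condition. For $\hat v=(v,v_-)$ and data $(f,g)$ in $L=L^2(\Omega)^N\times H_-$, define

$$a(\hat v,u)=\int_\Omega v\cdot Tu+\int_{\partial\Omega}v_-\cdot(\operatorname{tr}^-u-\alpha\operatorname{tr}^+u),\qquad l(\hat v)=\int_\Omega v\cdot f+\int_{\partial\Omega}v_-\cdot g. \tag{2.3}$$

Problem (1.2) is then the equation $\mathcal A_\alpha u=(f,g)$, where the operator and its adjoint counterpart are

$$\mathcal A_\alpha u=(Tu,\operatorname{tr}^-u-\alpha\operatorname{tr}^+u),\qquad \widetilde{\mathcal A}_\alpha u=(\widetilde Tu,\operatorname{tr}^+u-\alpha^*\operatorname{tr}^-u).$$

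The following lemma is Friedrichs' duality argument in the present setting.

**Lemma 2.1.**

(i) *For $u\in V_s$, $\|u\|_V\le C(1-\alpha_M)^{-1}\|\mathcal A_\alpha u\|$, and likewise for $\widetilde{\mathcal A}_\alpha$.*

(ii) *The operator $\mathcal A_\alpha:V\to L$ is onto, and the dimension of its kernel is independent of $\alpha$.*

(iii) *If $\widetilde{\mathcal A}_\alpha$ is injective on $V$, then $\mathcal A_\alpha V_s=L$.*

*Proof.* (i): Let $\mathcal A_\alpha u=(f,g)$. By convexity,
$$\|\operatorname{tr}^-u\|^2\le\alpha_M\|\operatorname{tr}^+u\|^2+(1-\alpha_M)^{-1}\|g\|^2.$$
Formula (2.2) with $\phi=u$ therefore gives
$$c_0\|u\|^2+(1-\alpha_M)\|\operatorname{tr}^+u\|^2\le c_0^{-1}\|f\|^2+(1-\alpha_M)^{-1}\|g\|^2.$$
The adjoint estimate is proved in the same way.

(ii): By (i), the functional $\widetilde{\mathcal A}_\alpha\phi\mapsto(f,\phi)+(g,\operatorname{tr}^-\phi)$ is bounded on $\widetilde{\mathcal A}_\alpha V_s$. Let $(u,h)\in L^2(\Omega)^N\times H_+$ represent it. Then $Tu=f$ and
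$$D(u,\phi)=(h,\operatorname{tr}^+\phi)-(g+\alpha h,\operatorname{tr}^-\phi).$$
Hence $u\in V$ and $\mathcal A_\alpha u=(f,g)$. The index of a surjective operator is locally constant [7, Thm. IV.5.17], and the ball $\|\alpha\|<1$ is connected.

(iii): The range $\mathcal A_\alpha V_s$ is closed by (i). If $(v,v_-)$ is orthogonal to it, then $\widetilde Tv=0$ and
$$D(v,\phi)=(\alpha^*v_-,\operatorname{tr}^+\phi)-(v_-,\operatorname{tr}^-\phi).$$
Thus $v\in V$, $\operatorname{tr}^-v=v_-$, and $\widetilde{\mathcal A}_\alpha v=0$. It follows that $v=0$ and $v_-=0$. □

**Theorem 2.2.** *If $V=V_s$, then problem (1.2), (2.3) has a unique solution, and $\|u\|_V\le C(1-\alpha_M)^{-1}\|l\|$. If $V\ne V_s$, then $\mathcal A_\alpha$ or $\widetilde{\mathcal A}_\alpha$ has a nontrivial kernel in $V$.*

*Proof.* The first statement follows from (i) and (ii). If both kernels are trivial, then $\mathcal A_\alpha$ is injective on $V$ and maps $V_s$ onto $L$, so $V=V_s$. □

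## 3 Boundary matrices that change rank

### 3.1 Regular boundary points

**Definition 3.1.** A point $\bar x$ near which $\partial\Omega$ is smooth is *regular* if one of the following holds.

(R1) The rank of $A_n$ is constant on $\partial\Omega$ near $\bar x$.

(R2) There are smooth coordinates $(\sigma,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$, centered at $\bar x$, such that

- locally $\Omega=\{\sigma>M(y)\}$, where $M$ is smooth and $M'(0)=0$;
- $A(x,d\sigma)$ has constant rank near $\bar x$;
- the quadratic form $A(\bar x,dy)$ is nondegenerate on $\ker A(\bar x,d\sigma)$.

Nothing is assumed about the zeros of $M'$, which are the points where the rank of $A_n$ drops.

To verify (R2), suppose that $\ker A_n(\bar x)$ has dimension $k_0\geq1$. Suppose also that, for $(x,\xi)$ near $(\bar x,n(\bar x))$, the $k_0$ eigenvalues of $A(x,\xi)$ closest to zero coincide. This is automatic if $k_0=1$. Their common value $\lambda(x,\xi)$ is smooth and homogeneous of degree one in $\xi$, and we call it an *eigenvalue of constant multiplicity*. Put

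$$\lambda_n(x)=\lambda(x,n(x)),\qquad X=\nabla_\xi\lambda(\bar x,n(\bar x))\cdot\nabla .$$

Thus $X$ is the ray direction. By Euler's identity, it is tangent to $\partial\Omega$.

**Lemma 3.2.** *In this situation, $\bar x$ satisfies (R2) in each of the following cases.*

(a) *There are coordinates $(r,y,z)$ with $\Omega=\{r>0\}$ in which $\lambda$ is independent of $z$, and $Xy\ne0$. For $d=2$, this only means that $X\ne0$.*

(b) *Near $\bar x$, $\lambda_n=e\,y^k$ for an integer $k\ge1$ and smooth functions $e,y$ on $\partial\Omega$ with $e(\bar x)\neq0$, $y(\bar x)=0$, and $Xy\ne0$. In particular, this holds if $X\lambda_n\ne0$.*

*Proof.* Use coordinates $(r,y,z)$ centered at $\bar x$, with $\Omega=\{r>0\}$ and dual variables $(\omega,\eta,\zeta)$. Extend $\lambda$ as an odd function of $\xi$. Since $Xy\ne0$, we have near $(\bar x,dr)$ that
$$\lambda=e_0\,\bigl(\eta-p(x,\omega,\zeta)\bigr),$$
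where $e_0\ne0$ and $p$ is homogeneous of degree one. Let $\sigma$ be the local solution of
$$\sigma_y=p(x,\sigma_r,\sigma_z),\qquad\sigma|_{y=0}=r .$$
Then $d\sigma=dr$ at $\bar x$, and $\ker A(x,d\sigma)$ has constant dimension $k_0$. By first-order perturbation theory, the form $A(\bar x,dy)$ restricted to this kernel is $Xy$ times the identity, so it is nondegenerate. In the coordinates $(\sigma,y,z)$, we have $\Omega=\{\sigma>s(y,z)\}$, where $s=\sigma|_{r=0}$.

In case (a), $s$ is independent of $z$, and we take $M=s$.

In case (b), $p(x,1,0)$ is a nonvanishing multiple of $y^k$ on $r=0$. Hence
$$s_y=e_1y^k+c\cdot s_z,\qquad s|_{y=0}=0,$$
with smooth $c$ and $e_1\ne0$. If $y^j$ divides $s$ and $j\le k$, this equation shows that $y^{j+1}$ divides $s$. Thus $s=e_2y^{k+1}$, and $(k+1)e_2=e_1\neq0$ at $y=0$. Replacing $y$ by $|e_2|^{1/(k+1)}y$ gives (R2) with $M(y)=\pm y^{k+1}$. □

### 3.2 Density of smooth functions

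We begin with three observations.

First, $V$ and $V_s$ are invariant under smooth changes of coordinates and under substitutions $u=Fu'$, $T\mapsto F^TTF$, with $F$ smooth and invertible. Only the trace norm needs to be checked. For $Y=F^{-T}|F^TA_nF|F^{-1}$, we have $Y^2\le\|F\|^2\|F^{-1}\|^2A_n^2$. Since the square root is operator monotone, $Y\le\|F\|\|F^{-1}\||A_n|$. The reverse bound follows by symmetry.

Second, use coordinates $(r,x')$ with $\Omega=\{r>0\}$, and let $J=A(x,dr)$. If $u\in W$ is supported in the coordinate patch, then $\partial_r(Ju)\in L^2(\mathbb R_+;H^{-1})$. Thus $Ju$ has a boundary value, and $D(u,\phi)=-\langle Ju|_{r=0},\phi\rangle$. Consequently,

$$u\in V\iff Ju|_{r=0}=|J|^{1/2}g\ \text{ for some }g\in L^2, \tag{3.1}$$

and $\|\operatorname{tr}u\|$ is equivalent to the least norm of such a $g$.

Third, $V_s$ is weakly closed. To prove that $u\in V_s$, it therefore suffices to find a family in $V_s$ that is bounded in $V$ and converges to $u$ in $L^2$.

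The next lemma is the mollifier argument of Rauch [14], adapted to $V$.

**Lemma 3.3.** *If $u\in V$ and every boundary point in $\operatorname{supp}u$ satisfies (R1), then $u\in V_s$.*

*Proof.* Use a partition of unity. Interior pieces are covered by Friedrichs' lemma. Near a boundary point, a substitution gives $J=J_0+rJ_1$, where $J_0=\operatorname{diag}(0,E)$ is constant and $E$ is invertible. Up to terms of order zero,
$$T=J_0\partial_r+\sum C_jZ_j,\qquad Z=(r\partial_r,\nabla_{x'}).$$
For $\rho\in C_0^\infty(\mathbb R^d)$ with integral one, let
$$R_\epsilon u(r,x')=\int u(re^{\epsilon s},x'+\epsilon w)\rho(s,w)\,ds\,dw,$$
and define $R'_\epsilon$ in the same way with the kernel $e^{\epsilon s}\rho$. Then $\partial_rR_\epsilon=R'_\epsilon\partial_r$. In the variables $(\log r,x')$, both operators are convolutions and the $Z_j$ are coordinate derivatives. By Friedrichs' lemma, $C_jZ_jR_\epsilon-R'_\epsilon C_jZ_j$ is uniformly bounded on $L^2$. Hence $R_\epsilon u$ is bounded in $W$, and it converges to $u$ in $L^2$.

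For fixed $\epsilon$, we have $Z_jR_\epsilon u\in L^2$, and therefore $J_0R_\epsilon u\in H^1$. Moreover,
$$JR_\epsilon u-R_\epsilon(Ju)=r\bigl(J_1R_\epsilon u-R'_\epsilon(J_1u)\bigr)\in H^1_0.$$
So the boundary value of $JR_\epsilon u$ is a mollification of that of $Ju$. By (3.1), $R_\epsilon u$ is bounded in $V$.

Finally, write $R_\epsilon u=U+U'$ according to the two blocks of $J_0$. Then $U'\in H^1$ and $|JU|\le Cr|U|$. Let $\chi$ vanish near $0$ and equal one on $[1,\infty)$. The functions $\chi(r/\delta)U\in H_0^1$ converge to $U$ in $V$ as $\delta\to0$. Thus $R_\epsilon u\in V_s$. □

Now let $\bar x$ satisfy (R2), and put $r=\sigma-M(y)$ and $\mu=-M'$. Then $J=A(d\sigma)+\mu A(dy)$. The kernel of $A(d\sigma)$ and its orthogonal complement with respect to the form $A(dy)$ are smooth, complementary bundles near $\bar x$. Both $A(d\sigma)$ and $A(dy)$ are block diagonal in this splitting, and the second block of $J$ is invertible because $\mu(0)=0$. After normalizing frames in the two bundles and dropping terms of order zero, we obtain

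$$T=J\partial_r+\mathbf A,\qquad \mathbf A=A^y\partial_y+\sum_jA^j\partial_{z_j}, \tag{3.2}$$

$$J=\begin{pmatrix}\mu(y)E_1&0\\0&E_2\end{pmatrix},\qquad A^y=\begin{pmatrix}E_1&0\\0&G(x)\end{pmatrix}. \tag{3.3}$$

Here $E_1,E_2$ are constant diagonal matrices with entries $\pm1$. Let $\Pi_1,\Pi_2$ be the projections on the two blocks.

**Lemma 3.4.** *If $U\in V$ is supported near $\bar x$ and $\Pi_2U=0$, then $U\in V_s$.*

*Proof.* Restrict $M$ to a compact interval containing the relevant values of $y$. By Sard's theorem, its set $\mathcal N$ of critical values is compact and has measure zero. Choose smooth functions $0\le\chi_k\le1$ that vanish near $\mathcal N$ and tend to one off $\mathcal N$. Since $A(d\sigma)U=0$,
$$T(\chi_k(\sigma)U)=\chi_k(\sigma)TU .$$
On the boundary, $\operatorname{tr}U=0$ almost everywhere on $\{M'=0\}$, and the set $\{y\mid M'(y)\neq0,\ M(y)\in\mathcal N\}$ has measure zero. Hence $\chi_k(\sigma)U\to U$ in $V$, by dominated convergence. The support of $\chi_k(\sigma)U$ meets the boundary only where $\mu\neq0$. There $J$ is invertible, so lemma 3.3 applies. □

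The use of Sard's theorem goes back to the scalar theory [1]. It remains to reduce a general $u\in V$ to lemma 3.4. A tangential mollifier does not do this, since its commutator with $J\partial_r$ involves $\partial_ru$, which is not controlled. Instead we use operators of the form

$$R=\Phi\Pi_1+\mathcal BJ,\qquad R'=\Phi\Pi_1+J\mathcal B, \tag{3.4}$$

where $\Phi$ is a mollifier in $z$ alone. They satisfy $JR=R'J$ exactly, *whatever the operator $\mathcal B$ is*. We can therefore choose $\mathcal B$ so that $R$ and $R'$ also intertwine $\mathbf A$, up to a bounded error. The choice is a variant of the decoupling of modes by tangential pseudodifferential operators [17], arranged so that $J$ is never inverted.

Fix $\varrho>2\sup\|G\|$. After shrinking the patch and cutting off the coefficients outside it, we may assume that (3.2) and (3.3) hold in the whole half space, that all derivatives of the coefficients are bounded, and that $\varrho|\mu|\le1/2$.

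We write $\xi'=(\eta,\zeta)$ and $\operatorname{Op}_h(b)=b(r,x',hD_{x'})$ for $0<h\le1$. For a weight $w=\langle\xi'\rangle^s$ or $w=\langle\zeta\rangle^s$, the class $S(w)$ consists of the symbols all of whose derivatives are $O(w)$. We use two standard facts [18, Ch. 4]:

- a bounded family in $S(1)$ defines a uniformly bounded family of operators on $L^2$;
- if $b_i\in S(w_i)$, then $\operatorname{Op}_h(b_1)\operatorname{Op}_h(b_2)=\operatorname{Op}_h(b_1b_2+hb_3)$, with $b_3$ bounded in $S(w_1w_2)$.

**Lemma 3.5.** *There are operators $R_h$ of the form (3.4) such that, for every $u\in V$ supported in the patch,*

(i) *$R_hu\to u$ in $L^2$ as $h\to0$;*

(ii) *$R_hu$ is bounded in the norm of $V$ on the half space;*

(iii) *$\mathcal B_hJu\in H^1$.*

*Proof.* *Construction.* For $\kappa\in\mathbb R^{d-2}$, let $A_\kappa=A^y+\sum\kappa_jA^j$. On the circle $|\omega|=\varrho$, the matrix
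$$\omega J+A^y=\operatorname{diag}\bigl((\omega\mu+1)E_1,\ \omega E_2+G\bigr)$$
has a uniformly bounded inverse. Hence, for some $\kappa_0>0$,
$$\beta(x,\kappa)=\frac1{2\pi i}\oint_{|\omega|=\varrho}(\omega J+A_\kappa)^{-1}\,d\omega,\qquad|\kappa|\le\kappa_0,$$
is real and smooth, with bounded derivatives. The residue theorem gives $\beta(x,0)=\beta_0:=\operatorname{diag}(0,E_2)$, so that $\beta_0J=J\beta_0=\Pi_2$. Also,
$$A_\kappa(\omega J+A_\kappa)^{-1}J=J-\omega J(\omega J+A_\kappa)^{-1}J=J(\omega J+A_\kappa)^{-1}A_\kappa .$$
Integrating this identity yields

$$A_\kappa\beta J=J\beta A_\kappa . \tag{3.5}$$

Choose even functions $\varphi\in C_0^\infty(\{|\zeta|<\kappa_0\})$ and $\psi\in C_0^\infty(\mathbb R)$, with $\varphi=1$ near $0$ and $\psi=1$ on $[-1,1]$. If $d=2$, take $\varphi=1$. Define

$$b(x,\xi')=\varphi(\zeta)\bigl[\beta_0-(1-\psi(\eta))\,\beta(x,\zeta/\eta)\bigr].$$

Since $b=\varphi\psi\beta_0+\varphi(1-\psi)\bigl(\beta(x,0)-\beta(x,\zeta/\eta)\bigr)$, we have $b\in S(\langle\xi'\rangle^{-1})$. Let $R_h,R_h'$ be given by (3.4) with $\Phi_h=\varphi(hD_z)$ and $\mathcal B_h=\operatorname{Op}_h(b)$. These operators are real and uniformly bounded on $L^2$. Since $J$ is independent of $z$, we have $JR_h=R_h'J$.

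(i): Near $\xi'=0$, $b=\beta_0$. Hence $\mathcal B_h\to\beta_0$ strongly, and $R_h\to\Pi_1+\beta_0J=I$ strongly.

(ii): Since $J$ is independent of $r$,

$$TR_h-R_h'T=J(\partial_r\mathcal B_h)J+\mathbf AR_h-R_h'\mathbf A . \tag{3.6}$$

The first term is uniformly bounded on $L^2$. For the others, put $A'=\eta A^y+\sum\zeta_jA^j$, so that $\mathbf A=ih^{-1}\operatorname{Op}_h(A')$. Below, $O(1)$ denotes an operator that is uniformly bounded on $L^2$. The composition formula with the weights $\langle\xi'\rangle^{\pm1}$ gives
$$\mathbf A\mathcal B_hJ-J\mathcal B_h\mathbf A=ih^{-1}\operatorname{Op}_h(A'bJ-JbA')+O(1).$$
In the commutator of $\mathbf A$ with $\Phi_h\Pi_1$, the term $A^y\partial_y$ cancels exactly, because $A^y\Pi_1=\Pi_1A^y$ is constant. The composition formula with the weights $\langle\zeta\rangle^{\pm1}$ applies to the remaining terms and gives
$$\mathbf A\Phi_h\Pi_1-\Phi_h\Pi_1\mathbf A=ih^{-1}\operatorname{Op}_h\bigl(\varphi(A'\Pi_1-\Pi_1A')\bigr)+O(1).$$
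Now
$$\varphi\Pi_1+bJ=\varphi\,[I-(1-\psi)\beta J],\qquad\varphi\Pi_1+Jb=\varphi\,[I-(1-\psi)J\beta].$$
So the sum of the two symbols multiplying $ih^{-1}$ is
$$-\varphi(1-\psi)(A'\beta J-J\beta A').$$
It vanishes by (3.5), since $A'=\eta A_{\zeta/\eta}$. Thus the operator (3.6) is $O(1)$, and $\|TR_hu\|\le C(\|Tu\|+\|u\|)$.

For the trace, let $Ju|_{r=0}=|J|^{1/2}g$. The matrix $|J|=\operatorname{diag}(|\mu|I,I)$ commutes with $\Phi_h\Pi_1$, so
$$JR_hu|_{r=0}=R'_h|J|^{1/2}g=|J|^{1/2}\Bigl(\Phi_h\Pi_1g+(\operatorname{sgn}J)\,|J|^{1/2}\mathcal B_h|J|^{1/2}g\Bigr).$$
The expression in parentheses has norm at most $C\|g\|$. By (3.1), this proves (ii).

(iii): For fixed $h$, both $\mathcal B_h$ and $\partial_r\mathcal B_h$ gain one derivative in $x'$. The claim follows because $Ju\in L^2$ and $\partial_r(Ju)\in L^2(\mathbb R_+;H^{-1})$. □

**Theorem 3.6.** *If $u\in V$ and every boundary point in $\operatorname{supp}u$ is regular, then $u\in V_s$.*

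*Proof.* By a partition of unity and lemma 3.3, we may assume that $u$ is supported near a point satisfying (R2). Let $\theta$ be a cutoff function in the patch that equals one on $\operatorname{supp}u$. By lemma 3.5,
$$\theta R_hu=\theta\Phi_h\Pi_1u+\theta\mathcal B_hJu$$
is bounded in $V$ and converges to $u$ in $L^2$. The last term is in $H^1\subset V_s$. The first term on the right is therefore in $V$, and so it is in $V_s$ by lemma 3.4. Since $V_s$ is weakly closed, $u\in V_s$. □

### 3.3 A well-posed variational formulation

**Theorem 3.7.** *Let $\Omega$ be bounded and smooth, let $T$ satisfy (2.1), and assume that every boundary point is regular. Then $C^\infty(\bar\Omega)^N$ is dense in $V$, and Green's formula (2.2) holds on $V\times V$. For every $\alpha$ with $\|\alpha\|\le\alpha_M<1$, the problem to find $u\in V$ such that*
$$a(\hat v,u)=l(\hat v)\qquad\forall\hat v\in L$$
*has a unique solution, and*
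$$\|u\|_V\le\frac{C}{1-\alpha_M}\|l\|,$$
*where $C$ depends only on $c_0$.*

*Proof.* Combine theorems 3.6 and 2.2. □

## 4 Example 1: systems in the plane

Let $\Omega\subset\mathbb R^2$ be bounded and smooth, with unit tangent $\mathbf t$. Here the hypothesis can be checked from the characteristic polynomial alone.

**Theorem 4.1.** *Assume (2.1), and that $s=0$ is at most a simple zero of $s\mapsto\det A(x,n+s\mathbf t)$ for each $x\in\partial\Omega$. Then the conclusions of theorem 3.7 hold. Among the systems satisfying (2.1), the set defined by this condition is open and dense in the $C^\infty$ topology of the $A_j$.*

*Proof.* At a simple zero, $\ker A_n$ is one-dimensional, and the determinant is a nonvanishing multiple of $\lambda$. Hence $X\ne0$, and lemma 3.2(a) applies. All other boundary points satisfy (R1).

Let $\mathcal Z$ be the closed set of pairs $(Y_0,Y_1)$ of symmetric matrices with $\det(Y_0+sY_1)=O(s^2)$. It is a finite union of manifolds of codimension at least two. Indeed, either $Y_0$ has corank at least two, or its kernel is spanned by a vector $e$ with $e\cdot Y_1e=0$. The condition in the theorem says that the compact curve $x\mapsto(A(x,n),A(x,\mathbf t))$ avoids $\mathcal Z$. This is an open condition, and almost every translate of the curve satisfies it. A translation by $(Y_0,Y_1)$ is obtained by adding $n_jY_0+\mathbf t_jY_1$ to $A_j$, with $n$ and $\mathbf t$ smoothly extended. □

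For a $2\times2$ system of mixed type, the theorem excludes only boundaries that are characteristic at a parabolic point. In the hyperbolic region, the boundary may touch or follow characteristics in an arbitrary way.

## 5 Example 2: the linearized Euler equations

We first give the version of theorem 3.7 for initial–boundary-value problems. Let $\Omega$ be bounded and smooth, and put $Q=\Omega\times(0,\tau)$, $\Sigma=\partial\Omega\times(0,\tau)$, and $Q_0=\Omega\times\{0\}$. Let
$$T=A_0\partial_t+\sum A_j\partial_j+B,$$
with $A_0$ positive definite, and define $V$ and $L$ on the Lipschitz domain $Q$ as in § 2. The incoming trace on $Q_0$ is $A_0^{1/2}u$. Let $\alpha$ be a measurable matrix field on $\Sigma$ that maps the positive spectral subspace of $A_n$ to the negative one, with $|\alpha|\le\alpha_M<1$. The bilinear form becomes

$$a(\hat v,u)=\int_Qv\cdot Tu+\int_\Sigma v_\Sigma\cdot(\operatorname{tr}^-u-\alpha\operatorname{tr}^+u)+\int_{Q_0}v_0\cdot\operatorname{tr}u . \tag{5.1}$$

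**Theorem 5.1.** *If every point of $\bar\Sigma$ is a regular boundary point of $\Omega\times\mathbb R$, then $C^\infty(\bar Q)^N$ is dense in $V$, and problem (1.2), (5.1) is well posed. Condition (2.1) is not needed.*

*Proof.* Since $V$ and $V_s$ do not depend on $B$, we may take $P=I$ when proving density. Let $u\in\ker\mathcal A_0$. Its trace on $Q_0$ vanishes, so its extension by zero belongs to the space $V$ on $\Omega\times(-\delta,\tau)$ and satisfies $Tu=0$ there. Let $\theta(t)\ge0$ be smooth and nonincreasing, and zero near $t=\tau$. By theorem 3.6, $\theta u\in V_s$ on the larger cylinder. Formula (2.2) gives
$$\int_Q\theta'\,u\cdot A_0u-2\int_Q\theta|u|^2=\int_\Sigma\theta|\operatorname{tr}^+u|^2\ge0 .$$
Hence $u=0$. Reversing time shows that $\ker\widetilde{\mathcal A}_0=0$, so $V=V_s$ by theorem 2.2.

For general $B$, the substitution $u=e^{\gamma t}u'$ with $\gamma$ large achieves (2.1) and preserves the form of the boundary condition. Theorem 2.2 then gives well-posedness. □

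Consider now the isentropic Euler or shallow water equations, linearized at a smooth flow with velocity $\mathbf U$ and wave speed $c>0$. After scaling the unknowns, the principal part is

$$(\partial_t+\mathbf U\cdot\nabla)\mathbf u+c\nabla p,\qquad(\partial_t+\mathbf U\cdot\nabla)p+c\nabla\cdot\mathbf u .$$

The eigenvalues of the symbol are $\xi_0+\mathbf U\cdot\xi$ and $\xi_0+\mathbf U\cdot\xi\pm c|\xi|$. They have constant multiplicity for $\xi\ne0$. Thus $\lambda_n$ is one of $\mathbf U\cdot n$ and $\mathbf U\cdot n\pm c$. Where it vanishes, the ray direction is in all three cases $X=\partial_t+\mathbf U_{\rm tan}\cdot\nabla$, with $\mathbf U_{\rm tan}$ the tangential velocity.

Call a point of $\bar\Sigma$ a *transition point* if some $\lambda_n$ vanishes there without vanishing identically nearby. Lemma 3.2 and theorem 5.1 give the following result.

**Corollary 5.2.** *Problem (1.2), (5.1) for the linearized Euler equations is well posed if*
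$$(\partial_t+\mathbf U_{\rm tan}\cdot\nabla)\lambda_n\neq0$$
*at every transition point. For a steady background flow in the plane, it suffices that $\mathbf U_{\rm tan}\neq0$ at the transition points.*

The second case allows any arrangement of inlets, outlets, and arcs of tangential flow.

## 6 Example 3: an ill-posed problem with smooth coefficients

We work first in the half plane $r>0$. Let $u=(p,q)\in\mathbb R^3\times\mathbb R^3$ and

$$T_0\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}0&I\\I&0\end{pmatrix}\partial_y\begin{pmatrix}p\\q\end{pmatrix}-\begin{pmatrix}0&K(y)^T\\K(y)&0\end{pmatrix}\partial_r\begin{pmatrix}p\\q\end{pmatrix}. \tag{6.1}$$

We construct the $3\times3$ matrix $K$ and a function $u$ together, advancing in $y$. A *state* is a value $u(\cdot,y)$, which will be a smooth function of $r\geq0$ with bounded support. Primes denote derivatives in $r$, and norms of states are taken in $L^2(\mathbb R_+)$. The *cost* of a $y$-interval is the contribution of that interval to
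$$\iint\bigl(|u|^2+|T_0u|^2\bigr)\,dr\,dy+\int_{r=0}u\cdot|A_n|u\,dy .$$

There are two elementary steps. Each occupies an interval of length $\ell$. On it, $u$ passes from the old state to the new one as a convex combination with weight $\chi(y)$. Here $\chi$ is a rescaled copy of a fixed smooth increasing step function that is constant near the ends. If $\Lambda$ bounds the norms of the two states, then $|u|^2$ contributes at most $\ell\Lambda^2$ to the cost.

- *Forcing.* Take $K=0$ and add a function $f$ to the state. The additional cost is at most $C\|f\|^2/\ell$.

- *Shear $(i,j,m)$, where $i\neq j$ and $m\in\mathbb R$.* Take $K=m\,(d\chi/dy)\,e_ie_j^T$, and change the state by
$$p_i\mapsto p_i+mp_j',\qquad q_j\mapsto q_j+mq_i'.$$
Then $T_0u=0$, and the additional cost is $|m|\bigl(p_j(0)^2+q_i(0)^2\bigr)$.

Interchanging $p$ and $q$ turns the shear $(i,j,m)$ into the shear $(j,i,m)$. The third components allow us to add large functions at a small cost.

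**Lemma 6.1.** *Let $i\in\{1,2\}$, and consider a state with $p_3=q_3=0$ and $q_i(0)=0$. Let $0\ne f\in C_0^\infty(0,\infty)$, $F(r)=-\int_r^\infty f$, and $0<\epsilon,\ell\le1$. Then four steps of length $\ell$ add $f$ to $p_i$ and leave the other components unchanged. The shears used have $|m|=\|F\|/(\epsilon\ell^{1/2})$, and the total cost is at most*

$$C\bigl(\ell\Lambda^2+\epsilon^2+\epsilon^{-2}\|F\|^2\|q_i'\|^2+\ell^{1/2}\|f\|\bigr), \tag{6.2}$$

*where $\Lambda$ bounds the norms of the initial and final states. The same holds with $p$ and $q$ interchanged.*

*Proof.* With $m=\|F\|/(\epsilon\ell^{1/2})$, take the following steps.

1. Force $p_3$ to $F/m$.
2. Apply the shear $(i,3,m)$. This adds $f$ to $p_i$ and makes $q_3=mq_i'$.
3. Force $p_3$ back to zero.
4. Apply the shear $(i,3,-m)$. This restores $q_3=0$ and leaves $p_i$ unchanged.

Since $\|F/m\|^2=\epsilon^2\ell$, the two forcings cost $O(\epsilon^2)$. The component $q_3$ costs at most $C\ell m^2\|q_i'\|^2=C\epsilon^{-2}\|F\|^2\|q_i'\|^2$. A boundary cost arises only in the second step. It equals
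$$F(0)^2/m\le2\|F\|\|f\|/m\le2\ell^{1/2}\|f\|.\qquad\square$$

**Theorem 6.2.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be any bounded smooth domain. There is a symmetric $6\times6$ system $T$ with $C^\infty$ coefficients and $T+\widetilde T=2I$ such that the following hold.*

(i) *Green's formula fails on $V\times V$, and $C^\infty(\bar\Omega)^6$ is not dense in $V$.*

(ii) *For every $\alpha$ with $\|\alpha\|<1$, there is a nonzero $u\in V$ such that $a(\hat v,u)=0$ for all $\hat v\in L$.*

(iii) *For the symmetric hyperbolic operator $\partial_t+T$, problem (1.2), (5.1) has a nonzero solution with zero data, for every $\alpha$ as in § 5.*

*Proof.* *The states.* Let $r_k=2^{-k(k-1)/2}$, so that $r_{k+1}=2^{-k}r_k$. Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
$$\vartheta_k(r)=\vartheta(r/r_k),\qquad\delta_k=\vartheta_k',\qquad\pi_k=\vartheta_{k+2}-\vartheta_k .$$
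Then $\pi_k'=\delta_{k+2}-\delta_k$, and $\pi_k=1$ on the support of $\delta_{k+1}$. All these functions vanish near $r=0$.

State number $k$ is

$$p_1=r_k^{-1/2}\pi_k,\qquad q_1=r_k^{1/2}\delta_{k+1}, \tag{6.3}$$

with all other components zero. For odd $k$, we interchange $p$ with $q$ and the index $1$ with $2$. In either case,

$$\int_0^\infty p\cdot q\,dr=1,\qquad\int_0^\infty|u|\,dr\le Cr_k^{1/2}. \tag{6.4}$$

*One cycle.* By symmetry, it is enough to describe the passage from (6.3) to state number $k+1$. We use steps of length $\ell_k=2^{-4k}$, and lemma 6.1 with $\epsilon^2=2^{-k/2}$.

1. Add $r_{k+1}^{1/2}\delta_k$ to $p_2$. Here $q_2=0$.

2. Add $r_{k+1}^{-1/2}\pi_{k+1}$ to $q_2$. Here $\|F\|\,\|p_2'\|\le C(r_{k+1}/r_k)^{3/2}$.

3. Apply the shear $(2,1,m)$ with $m=(r_kr_{k+1})^{1/2}$. There is no boundary cost. Afterwards,
$$p_2=r_{k+1}^{1/2}\delta_{k+2},\qquad q_1=r_k^{1/2}\delta_{k+3}.$$

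4. Remove $q_1$. Here $\|F\|\,\|p_1'\|\le C(r_{k+3}/r_{k+2})^{1/2}$.

5. Remove $p_1$. Here $q_1=0$.

What remains is $q_2=r_{k+1}^{-1/2}\pi_{k+1}$ and $p_2=r_{k+1}^{1/2}\delta_{k+2}$, which is state number $k+1$.

The products of norms in items 2 and 4 are $O(2^{-k/2})$. Each function named in items 1–5 has norm at most $C(r_k/r_{k+3})^{1/2}\le C2^{3k/2}$. By (6.2), the cost of the cycle is $O(2^{-k/2})$. All functions are supported in $[0,2r_k]$, so $\|F\|\le2r_k\|f\|$. Hence every shear in the cycle satisfies

$$|m|\le C2^{4k}r_k . \tag{6.5}$$

*The limit.* Create state number $k_1$ from zero by one forcing step, and then run through all cycles $k\ge k_1$. The total length is finite. Place the intervals consecutively so that they accumulate at $y=0$ from the left, and set $K=0$ and $u=0$ elsewhere. By (6.5), $|m|\ell_k^{-j}\to0$ for every $j$, so $K\in C^\infty(\mathbb R)$. The total cost is finite.

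Let $y_k$ be the point where state number $k$ is reached. For smooth $\phi$, integration by parts gives

$$\iint_{y<y_k}(T_0u\cdot\phi+u\cdot T_0\phi)=\int_{r=0,\ y<y_k}A_nu\cdot\phi+\int_0^\infty(q,p)\cdot\phi\,\Big|_{y=y_k}dr . \tag{6.6}$$

For fixed $\phi$, the last term tends to zero by (6.4). Thus the distribution $T_0u$ has no part supported on $y=0$, and $u\in V$ with $\operatorname{tr}u=|A_n|^{1/2}u$. For $\phi=u$, however, the last term in (6.6) equals $2$ for every $k$. Therefore

$$D(u,u)-[\operatorname{tr}u,\operatorname{tr}u]=2 . \tag{6.7}$$

*Transfer to $\Omega$.* Near a boundary point, choose coordinates $(r,y,z)$ with unit Jacobian in which $\Omega=\{r>0\}$. Define the $A_j$ by (6.1), multiplied by a cutoff function that equals one near that point, and take $B=I+\frac12\sum\partial_jA_j$. If $k_1$ is large, then $u$, multiplied by a cutoff function of $z$, is supported where the first cutoff equals one. Identity (6.7) persists with a positive right-hand side. This proves (i).

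The matrix $S=\operatorname{diag}(I,-I)$ anticommutes with each $A_j$. Hence $STS=\widetilde T$, and $S$ interchanges $H_+$ and $H_-$. It follows that $S$ maps $\ker\mathcal A_0$ onto $\ker\widetilde{\mathcal A}_0$. By (i) and theorem 2.2, both kernels are nontrivial. Lemma 2.1(ii) then gives (ii).

For (iii), multiply $u$ by a nonzero function in $C_0^\infty(0,\tau)$. The product belongs to the space $V$ on $Q$ and still violates Green's formula. Now repeat the preceding paragraph with the symmetry $u\mapsto Su(\cdot,\tau-t)$. □
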